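\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{The local-global principle for sums of integral squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E25, 11R80; Secondary 11E12, 11H06}

\keywords{Sums of squares, totally real fields, exceptional elements}

\begin{abstract}
An integer of a totally real number field is called exceptional if it is a sum of integral squares locally everywhere but not globally. Six fields without exceptional elements are known, and it has been conjectured that there are no others. In this paper, we prove that every totally real field of sufficiently large degree has an exceptional element. Consequently, the local-global principle for sums of integral squares holds in only finitely many totally real fields. No assumption is made on the ramification of $2$ or on the signatures of the units.
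\end{abstract}

\maketitle

\section{Introduction}

Deciding which algebraic integers are sums of integral squares is one of the oldest problems in the arithmetic of quadratic forms over number fields. Let $K$ be a totally real number field with ring of integers $\OO$. The local conditions are simple: a nonzero element of $\OO$ is a sum of integral squares at every place if and only if it is totally positive and congruent to a square modulo $2\OO$ (see \cite[Lemma 2.2]{ky1}). Following Scharlau \cite{sc1}, we call an element {\em exceptional} if it satisfies these conditions but is not a sum of any number of squares in $\OO$. So, the local-global principle for sums of integral squares holds in $K$ exactly when $K$ has no exceptional elements.

By the theorems of Lagrange and Maass \cite{ma}, the principle holds in $\Q$ and $\Q(\sqrt5)$. Siegel's theorem \cite{si} on sums of squares shows that these are the only such fields in which $2$ is unramified. Scharlau \cite{sc1, sc2} found four more, namely
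$$\Q(\sqrt2), \quad \Q(\sqrt3), \quad \Q(\sqrt2, \sqrt5), \quad \Q\Big(\sqrt{(5 + \sqrt5)/2}\Big),$$
and showed that the list is complete up to degree $4$. There is no example of degree $5$, by work of Gerkmann and of Kala and Yatsyna (see \cite[Section 4]{ky3}), and there are only finitely many of each fixed degree \cite[Corollary 8]{ky2}. Kala and Yatsyna \cite{ky3} tentatively conjecture that there are no further examples in any degree. To our knowledge, it was not known whether their number is finite. The closest result valid in all degrees is due to Kala, Kominers, Oller and Yatsyna \cite{kkoy}, who determine, in their proof of Kitaoka's conjecture, the fields in which every indecomposable integer has the form $x^2$ or $x^2/2$. That condition is more restrictive than ours, as it fails in three of the six fields above.

In this paper, we prove that {\em only finitely many totally real number fields have no exceptional elements} (Theorem \ref{main}). The following notation is used throughout. The degree of $K$ is $d$, its real embeddings are $\sigma_1, \ldots, \sigma_d$, and its discriminant is $\delta^d$. We put
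$$\ell = \log(3d) \quad \mbox{and} \quad \nu(x) = \vert \mathrm N_{K/\Q}(x)\vert^{1/d},$$
and we apply $\nu$ to principal ideals $(x) = x\OO$ as well. We write $x \prec z$ if $z - x$ is totally positive. The set of totally positive integers is $\OO^+$, and an element of $\OO^+$ is {\em indecomposable} if it is not a sum of two elements of $\OO^+$. We will often use Minkowski's inequality
$$\nu(\alpha + \beta) \geq \nu(\alpha) + \nu(\beta) \quad \mbox{ for } \alpha, \beta \in \OO^+.$$
An ideal is called {\em positive} if it has a generator in $\OO^+$. The group of units is $U$, and $U^+ = U \cap \OO^+$. All constants implied by $\ll$ and $O(\cdot)$ are absolute. We consider two conditions on $K$:
\begin{enumerate}
\item[(S)] $K$ has no exceptional elements;
\item[(E)] every element of $2\OO^+$ is a sum of squares in $\OO$.
\end{enumerate}
Clearly (S) implies (E).

Let $k$ be the largest integer such that $(2)$ is the $k$-th power of a principal ideal. In Section \ref{extreme}, a descent shows that under (E) every integer of small norm divides $2$. In Section \ref{disc} we bound $\delta$ in terms of $d$; when (S) holds and $k \geq 2$, the bound is a power of $\log d$. Section \ref{diff} shows that the differences of a large set of integers generate many ideals of small norm. These results are combined in Section \ref{small}. There we look at a norm at which positive ideals first become numerous, write twice their generators as sums of squares, and obtain too many ideals of smaller norm from differences of the summands. This takes care of $k \geq 2$, which includes all the fields with $U^+ \neq U^2$. The case $k = 1$ and the main theorem are in Section \ref{short}.

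Our bound on the degree is effective but very large. We do not prove that the list of six fields is complete.

\section{Extreme integers} \label{extreme}

The descent by square roots in this section goes back to Siegel \cite{si}. Versions of it for indecomposable integers, including the case $U^+ \neq U^2$, are in \cite[Section 3]{kkk} and \cite[Section 3]{kkoy}. Condition (E) says little about a general indecomposable integer, so we work with a smaller class.

\begin{defn}
A nonzero $x \in \OO$ is {\em extreme} if $t = \frac12$ is the only $t \in K$ such that $0 \prec t \prec 1$ and $2tx \in \OO$.
\end{defn}

This property depends only on the ideal $(x)$, and it passes to the divisors of $x$. The integer $2$ is not extreme. An element $\alpha \in \OO^+$ is extreme if and only if $2\alpha$ is not a sum of two distinct elements of $\OO^+$.

\begin{lem} \label{basic}
Let $\alpha \in \OO^+$ and let $x \in \OO$ be nonzero.
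\begin{enumerate}
\item[(a)] If $\nu(\alpha) < \sqrt5/2$, then $\alpha$ is extreme.
\item[(b)] If $x^2$ is indecomposable, then $x$ is extreme.
\item[(c)] If $\sqrt2 \notin K$, $\alpha$ is extreme, and $x^2 \mid 2\alpha$, then $x$ is extreme.
\item[(d)] The extreme integers generate only finitely many ideals.
\end{enumerate}
\end{lem}
\begin{proof}
If $2\alpha = \beta + \beta'$ with distinct $\beta, \beta' \in \OO^+$, then $4\alpha^2 = (\beta - \beta')^2 + 4\beta\beta'$, and hence $4\nu(\alpha)^2 \geq 5$. This proves (a).

Suppose that $x$ is not extreme, and take $t \neq \frac12$ with $0 \prec t \prec 1$ and $2tx \in \OO$. Let $t' = 4t(1 - t) = 1 - (2t - 1)^2$. Then $0 \prec t' \prec 1$ and $t'x^2 = 2tx(2x - 2tx) \in \OO$. So, $x^2 = t'x^2 + (1 - t')x^2$ is decomposable, which proves (b). Under the hypotheses of (c) we have $2t'\alpha \in \OO$, so $t' = \frac12$. Then $(2t - 1)^2 = \frac12$, which is impossible.

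By the unit theorem, $x$ has an associate all of whose conjugates are at least $c_K\nu(x)$ in absolute value, where $c_K > 0$ depends only on $K$. If $\nu(x)$ is large, the open box in $\R^d$ with opposite vertices at $0$ and this associate contains a point of $\OO$. This gives $t$ with $0 \prec t \prec 1$ and $tx \in \OO$, and $t/2$ shows that $x$ is not extreme. This proves (d).
\end{proof}

Recall that $k$ is the largest integer such that $(2) = (\rho)^k$ for some $\rho \in \OO$; thus $k \leq d$. The principal fractional ideals which are rational powers of $(2)$ form a cyclic group, and $(\rho)$ generates it. We fix $\rho$ and put
$$\varpi = \rho^{\lfloor k/2 \rfloor}.$$
Then $\varpi^2 \mid 2$, and $2 \mid \varpi^3$ if $k \geq 2$. Since $(x - z)^2 \equiv x^2 - z^2$ mod $2$,
\begin{equation} \label{congruence}
x^2 \equiv z^2 \bmod 2 \quad \Longrightarrow \quad x \equiv z \bmod \varpi.
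\end{equation}

\begin{prop} \label{descent}
Suppose that $K$ satisfies \textnormal{(E)}.
\begin{enumerate}
\item[(a)] If $U^+ = U^2$, then every nonzero principal ideal is positive. Otherwise $[U^+ : U^2] = 2$, $k$ is even, and for every nonzero $w \in \OO$ exactly one of $(w)$ and $(\rho w)$ is positive.
\item[(b)] If $\alpha \in \OO^+$ is extreme, then $(\alpha) = (\rho)^j$ with $0 \leq j < k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha \in \OO^+$ be extreme, and write $2\alpha$ as a sum of nonzero squares. If there are at least two summands, the first one equals $\alpha$. Thus
\begin{equation} \label{half}
\alpha = \xi^2 \quad \mbox{or} \quad \alpha = \xi^2/2 \quad \mbox{ for some } \xi \in \OO.
\end{equation}
By Lemma \ref{basic}(a) this applies to every $\alpha \in U^+$, and so $[U^+ : U^2] \leq 2$. This number is also the index of the group of signatures of units in $\{\pm1\}^d$.

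Suppose that $U^+ \neq U^2$. Then some nonsquare unit has the form $\xi^2/2$. It follows that $\sqrt2 \notin K$, that $k$ is even, and that in (\ref{half}) we always have $(\alpha) = (x)^2$ with $x \in \OO$. By Lemma \ref{basic}(c) with $\alpha = 1$, the element $\rho$ is extreme. If $(\rho)$ were positive, it would therefore be the square of a principal ideal, contrary to the choice of $k$. This proves (a).

Let $\mathcal E$ be the set of ideals generated by the extreme elements of $\OO^+$. We claim that for every $(\alpha) \in \mathcal E$ there is $\mathfrak b \in \mathcal E$ such that $(\alpha)\mathfrak b^{-2}$ is an integral power of $(\rho)$. If $U^+ = U^2$, we take $\mathfrak b = (\xi)$, using the first alternative in (\ref{half}) whenever $\alpha$ is a square. In that case $\xi$ is extreme because it divides $\alpha$; in the other case $\sqrt2 \notin K$ and Lemma \ref{basic}(c) applies. If $U^+ \neq U^2$ and $(\alpha) = (x)^2$, then both $x$ and $\rho x$ are extreme by Lemma \ref{basic}(c), and we take for $\mathfrak b$ whichever of $(x)$ and $(\rho x)$ is positive.

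Now let $f$ be a homomorphism from the group of fractional ideals to $\Q$ such that $f((2)) = 0$. The set $f(\mathcal E)$ is finite by Lemma \ref{basic}(d), and it is closed under division by $2$ by the claim. Hence $f(\mathcal E) = \{0\}$. As $f$ is arbitrary, every ideal in $\mathcal E$ is a rational power of $(2)$, and so it is a power of $(\rho)$. The exponent is less than $k$ because $2$ is not extreme.
\end{proof}

\begin{cor} \label{gap}
Suppose that $K$ satisfies \textnormal{(E)}. If $w \in \OO$ is nonzero and does not divide $2$, then $\nu(w) > 1.05$.
\end{cor}
\begin{proof}
Otherwise $\nu(w^2) < \sqrt5/2$, so $w^2$ is extreme and divides $2$.
\end{proof}

When (E) holds and $w \in \OO$ is nonzero, we let $w^+$ be the ideal $(w)$ if it is positive, and $(\rho w)$ otherwise. Then $w^+$ is a positive ideal, the map $(w) \mapsto w^+$ is at most two-to-one, and
\begin{equation} \label{plus}
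\nu(w^+) \leq \nu(\varpi w) \leq \sqrt2\, \nu(w).
\end{equation}

\section{Root discriminants} \label{disc}

A lattice in $\R^d$ is {\em stable} if its covolume is $1$ and each of its nonzero sublattices has covolume at least $1$ in its own span. The dual $\Lambda^*$ of a stable lattice $\Lambda$ is stable. We need two results on these lattices.

The first, due to Shapira and Weiss \cite[Theorem 1.1]{sw}, says that the closure of the orbit of any lattice of covolume $1$, under the group of positive diagonal matrices of determinant $1$, contains a stable lattice. For $y \in \R_{>0}^d$, let
$$y\OO = \{(y_1\sigma_1(x), \ldots, y_d\sigma_d(x)) : x \in \OO\}.$$
The orbit of $\OO$ is compact by the unit theorem. Therefore, we can fix for this section a vector $y$ with $y_1\cdots y_d = 1$ such that $\delta^{-1/2}y\OO$ is stable.

The second is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite[Theorem 1.2]{rs}. It implies that for every stable lattice $\Lambda$ in $\R^d$,
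\begin{equation} \label{reverse}
\sum_{v \in \Lambda} e^{-\pi\tau^2 \vert v\vert^2} \leq \frac32, \quad \mbox{ where } \tau = 10(\log d + 2).
\end{equation}

The next lemma is a standard consequence of Banaszczyk's method \cite{ba}.

\begin{lem} \label{cube}
Let $\Lambda$ be a lattice in $\R^d$, and suppose that $\sum_{u \in \Lambda^*} e^{-\pi s^2\vert u\vert^2} \leq \frac32$. Then $\Lambda$ meets every translate of the cube $[-s\ell, s\ell]^d$.
\end{lem}
\begin{proof}
Let $\Theta(a) = \sum_{v \in \Lambda + a} e^{-\pi\vert v\vert^2/s^2}$. By Poisson summation, there is $c > 0$ such that $c \leq \Theta(a) \leq 3c$ for all $a \in \R^d$. Completing the square gives
$$\sum_{v \in \Lambda + a} e^{-\pi\vert v\vert^2/s^2} \sum_{i=1}^d \left(e^{2\pi v_i/s} + e^{-2\pi v_i/s}\right) \leq 2d\,e^{\pi}\cdot 3c \leq 6d\,e^\pi\,\Theta(a).$$
So, some $v \in \Lambda + a$ satisfies $e^{2\pi\vert v_i\vert/s} \leq 6de^\pi$ for all $i$, and this implies $\vert v_i\vert \leq s\ell$.
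\end{proof}

We will also use the counting form of Minkowski's theorem: a lattice of covolume $\delta^{d/2}$ has at least $(r/\sqrt\delta)^d$ points in $[-r, r]^d$.

\begin{prop} \label{weak}
If $K$ satisfies \textnormal{(E)}, then $\log\delta \ll \ell^3$.
\end{prop}
\begin{proof}
Let $y^2 = (y_1^2, \ldots, y_d^2)$. The dual of $y^2\OO$ is the image of the inverse different under the scaling $y^{-2}$. By the inequality of arithmetic and geometric means, its nonzero vectors have length at least $\lambda = \sqrt d/\delta$. By packing, at most $(2n + 3)^d$ of them have length in $[n\lambda, (n + 1)\lambda)$. Since $\sum_{n \geq 1} ((2n + 3)e^{-\pi n^2})^d < \frac12$, Lemma \ref{cube} applies to $y^2\OO$ with $s = \delta$.

Let $r = \delta\ell$. Then $y^2\OO$ has a point in $[2r, 4r]^d$, and at least $\delta^{d/2}$ points in $[-r, r]^d$. Hence there are at least $\delta^{d/2}$ elements $\gamma \in \OO^+$ with $y_i^2\sigma_i(\gamma) \leq 5r$ for all $i$. Write each $2\gamma$ as a sum of nonzero squares $\xi_j^2$. The images of the $\xi_j$ in the stable lattice $\delta^{-1/2}y\OO$ form a finite sequence of nonzero vectors, which determines $\gamma$, and the sum of their squared lengths is at most $10d\ell$. By (\ref{reverse}), the number of such sequences is at most$$e^{10\pi\tau^2 d\ell} \sum_{n \geq 1} 2^{-n} = e^{10\pi\tau^2 d\ell}.$$
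Thus $\log\delta \leq 20\pi\tau^2\ell$.
\end{proof}

\begin{prop} \label{strong}
If $K$ satisfies \textnormal{(S)} and $k \geq 2$, then $\delta \ll \ell^4$.
\end{prop}
\begin{proof}
Let $r = \sqrt\delta\,\tau\ell$. By Lemma \ref{cube} and (\ref{reverse}), applied to the dual of $\delta^{-1/2}y\OO$, the lattice $y\OO$ meets every translate of $[-r, r]^d$. We give $\OO$ the Euclidean norm defined by $\Vert x\Vert^2 = \sum_i y_i\sigma_i(x)^2$. Its covolume for this norm is $\delta^{d/2}$.

Let $x \in \OO$ and $j \in \{0, 1, 2\}$. The coset $\varpi^{2j}x^2 + 8\OO$ contains an element $\alpha$ with $r \leq y_i\sigma_i(\alpha) \leq 17r$ for all $i$. Since $\varpi^{2j} \mid 4$, the element $\gamma = \alpha/\varpi^{2j}$ lies in $\OO^+$ and is congruent to $x^2$ modulo $2$. By (S), $\gamma = \xi_1^2 + \cdots + \xi_n^2$. Averaging over all choices of signs, we find $z = \pm\xi_1 \pm \cdots \pm \xi_n$ with
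$$\Vert\varpi^j z\Vert^2 \leq \sum_i y_i\sigma_i(\alpha) \leq 17rd.$$
Moreover, $z^2 \equiv \gamma \equiv x^2$ mod $2$, and so $z \equiv x$ mod $\varpi$ by (\ref{congruence}).

Applying this for $j = 0, 1, 2$ in turn, we see that every element of $\OO$ is congruent modulo $\varpi^3$, and hence modulo $2$, to an element $z_0 + \varpi z_1 + \varpi^2 z_2$ of length at most $R = 3\sqrt{17rd}$. By induction on $n$, every point of $2^{-n}\OO$ is within distance $R(2^{-1} + \cdots + 2^{-n})$ of $\OO$. Therefore the closed balls of radius $R$ centered at the points of $\OO$ cover $\OO\otimes\R$. Comparing volumes, we obtain
$$\delta \leq 2\pi eR^2/d \ll \sqrt\delta\,\ell^2,$$
which proves the proposition.
\end{proof}

\section{Differences of integers} \label{diff}

From now on {\em $d$ is assumed to be larger than a suitable absolute constant}. We put
$$h = \ell^4 \quad \mbox{and} \quad \eta = d^{-3/5}.$$

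\begin{defn}
Let $\beta \in \OO^+$ and $2 \leq S \leq e^h$. A {\em $(\beta, S)$-set} is a set of elements $c \in \OO$ with $\nu(\beta + c^2) \leq S$. Two distinct elements $c, c'$ of such a set are {\em close} if
$$\nu(c - c') \leq \frac{e^{-\eta}S}{2\sqrt{\nu(\beta)}}.$$
\end{defn}

Every $(\beta, S)$-set is finite, because the condition bounds all the conjugates of $c$. For $c \in \OO$ and $1 \leq i \leq d$, consider the point
$$z_i(c) = \frac{\sigma_i(c) + \sqrt{-\sigma_i(\beta)}}{\sigma_i(c) - \sqrt{-\sigma_i(\beta)}}$$
of the unit circle, and let
\begin{equation} \label{chord}
e_i(c, c') = \frac{\vert z_i(c) - z_i(c')\vert}{2} = \frac{\sqrt{\sigma_i(\beta)}\,\vert\sigma_i(c - c')\vert}{\sqrt{\sigma_i(\beta + c^2)\,\sigma_i(\beta + c'^2)}}.
\end{equation}
Each $e_i$ is a metric bounded by $1$. For distinct elements $c, c'$ of a $(\beta, S)$-set, multiplying over $i$ gives
\begin{equation} \label{product}
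1 \leq \nu(c - c') \leq \frac{S}{\sqrt{\nu(\beta)}}\prod_{i=1}^d e_i(c, c')^{1/d},
\end{equation}
and in particular
\begin{equation} \label{liouville}
\sum_{i=1}^d \log\frac{1}{e_i(c, c')} \leq hd.
\end{equation}

\subsection{Differences dividing a fixed integer}

Sets of integers whose differences are units are the exceptional sequences of Lenstra \cite{le}. We need a bound for a bipartite version of them. Its proof uses the classical negativity of the logarithmic energy of a signed measure of mass zero, in the form of Cauchy's determinant. We recall that this principle has also been used in recent work on the Erd\H{o}s--Tur\'an problem on prime factors of sums, and we claim no novelty for it.

\begin{lem} \label{biclique}
Let $\cA$ and $\cB$ be disjoint $(\beta, S)$-sets, where $t = \vert\cB\vert$ satisfies $\sqrt d \leq t \leq d^2$. Let $W \in \OO$ be nonzero with $\nu(W) \leq S^2$. If $a - b$ divides $W$ for all $a \in \cA$ and $b \in \cB$, then
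$$\log\vert\cA\vert \ll \ell^8 d/\sqrt t.$$
\end{lem}
\begin{proof}
Let $n = \lceil 2hd/\sqrt t\,\rceil$, so that $n \leq d$. It suffices to show that $\log\vert\cA\vert \ll nh$. For $a \in \cA$, define
$$D_i(a) = \max_{b \in \cB}\log\frac{1}{e_i(a, b)}, \qquad F_i(a) = \sum_{b \in \cB}\log\frac{1}{e_i(a, b)}.$$
By (\ref{liouville}), we have $0 \leq D_i(a) \leq hd$ and $\sum_i F_i(a) \leq thd$.

We first count those $a$ for which $\sum_i D_i(a) > d\sqrt t$. For such an $a$, choose a set $I$ of $n$ indices with $\sum_{i \in I} D_i(a) \geq n\sqrt t$. Record the set $I$ and, for each $i \in I$, the integer $\lfloor D_i(a)\rfloor$ and an element of $\cB$ at which the maximum $D_i(a)$ is attained. There are at most $(dt(hd + 1))^n = e^{O(nh)}$ records. If $a \neq a'$ had the same record, the triangle inequality would give $e_i(a, a') \leq 2e^{1 - D_i(a)}$ for $i \in I$, and hence
$$\sum_i \log\frac{1}{e_i(a, a')} \geq n(\sqrt t - 2) > hd,$$
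contrary to (\ref{liouville}). So, there are at most $e^{O(nh)}$ elements of this kind.

For each of the remaining $a$, choose a set $J$ of $n$ indices with $\sum_{i \in J} F_i(a) \leq nth$. Divide the unit circle into $\lceil\pi e^{8h}\rceil$ equal arcs. Record the set $J$ and, for each $i \in J$, the arc containing $z_i(a)$. Again there are $e^{O(nh)}$ records. We finish the proof by showing that no $t$ distinct elements $a_1, \ldots, a_t$ have the same record.

Suppose that they do, and let $\cB = \{b_1, \ldots, b_t\}$. The Cauchy determinant
$$C = \det\left(\frac{1}{a_j - b_l}\right) = \pm\frac{\prod_{j < l}(a_j - a_l)(b_j - b_l)}{\prod_{j, l}(a_j - b_l)}$$
is nonzero, and $W^tC \in \OO$. Let $C_i$ be $\vert\sigma_i(C)\vert$ multiplied by
$$\prod_{j=1}^t \sqrt{\sigma_i(\beta + a_j^2)\,\sigma_i(\beta + b_j^2)/\sigma_i(\beta)}.$$
This factor is at least $\sigma_i(\beta)^{t/2}$, and therefore
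\begin{equation} \label{lower}
\sum_i \log C_i \geq d\log\nu(C) \geq -td\log\nu(W) \geq -2htd.
\end{equation}
By (\ref{chord}), $C_i$ is the absolute value of a determinant with entries $\pm 1/e_i(a_j, b_l)$, and also
$$C_i = \frac{\prod_{j < l} e_i(a_j, a_l)\,e_i(b_j, b_l)}{\prod_{j, l} e_i(a_j, b_l)}.$$
The first description gives $\log C_i \leq t\log t + \sum_j D_i(a_j)$, so that
$$\sum_{i \notin J}\log C_i \leq dt\log t + dt^{3/2} \leq 2dt^{3/2}.$$
For $i \in J$ we have $e_i(a_j, a_l) \leq e^{-8h}$, and the second description gives
$$\sum_{i \in J}\log C_i \leq -4hnt(t - 1) + hnt^2 \leq -2hnt^2 \leq -4h^2dt^{3/2}.$$
The sum of these two estimates contradicts (\ref{lower}).
\end{proof}

\begin{cor} \label{graph}
Let $\cA$ be a $(\beta, S)$-set with $N$ elements, and let $W \in \OO$ be nonzero with $\nu(W) \leq S^2$. Let $G$ be the graph on $\cA$ in which two elements are adjacent if their difference divides $W$.
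\begin{enumerate}
\item[(a)] If every set of $1000$ vertices contains an edge of $G$, then $N \leq \exp(\ell^{10})$.
\item[(b)] If $N \geq \exp(d^{4/5})$, then the average degree of $G$ is less than $N/d^3$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{biclique} with $t = d^2$, every clique of $G$ has fewer than $M = \lceil\exp(\ell^9)\rceil$ vertices. In (a), the Erd\H{o}s--Szekeres bound for Ramsey numbers then gives $N < \binom{M + 998}{999} \leq M^{999}$.

For (b), we use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an. Suppose that the average degree is at least $N/d^3$, and let $t = \lceil\sqrt d\,\rceil$. By convexity, some set of $t$ vertices has at least
$$N\binom{\lfloor N/d^3\rfloor}{t}\Big/\binom{N}{t} \geq N(2d^3)^{-t}$$
common neighbors. Lemma \ref{biclique} now gives $\log N \ll \ell^8d^{3/4}$, a contradiction.
\end{proof}

\subsection{Close pairs}

Part (a) of the next lemma reflects the fact that the unit circle has transfinite diameter $1$. Part (b), which rests on Welch's argument \cite{we}, gains the factor $e^{-\eta}$. This small gain is essential in Section \ref{small}.

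\begin{lem} \label{close}
Let $\cA$ be a $(\beta, S)$-set.
\begin{enumerate}
\item[(a)] Any $1000$ elements of $\cA$ include two distinct elements $c, c'$ such that $\nu(c - c') \leq 1.01\,S/2$.
\item[(b)] Any $d^2$ elements of $\cA$ include a close pair.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c_1, \ldots, c_n \in \cA$ be distinct, and write $z_{ij} = z_i(c_j)$. Hadamard's inequality for the Vandermonde determinant gives $\prod_{j < l}\vert z_{ij} - z_{il}\vert \leq n^{n/2}$ for each $i$. Hence $\prod_i \vert z_{ij} - z_{il}\vert^{1/d} \leq n^{1/(n-1)}$ for some $j \neq l$. As $1000^{1/999} < 1.01$, part (a) follows from (\ref{product}).

Now let $n = d^2$ and $r = 1 - 1/d$. The $n \times n$ matrix with entries
$$g_{jl} = -\frac1d\sum_{i=1}^d \log\vert 1 - rz_{ij}\overline{z_{il}}\vert = \sum_{m \geq 1}\frac{r^m}{md}\sum_{i=1}^d \operatorname{Re}\left(z_{ij}^m\,\overline{z_{il}}^{\,m}\right)$$
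is a sum over $m$ of positive semidefinite matrices, and its diagonal entries equal $\log d$. The summand with $m = 1$ has trace $nr$ and rank at most $2d$. Therefore
\begin{equation} \label{welch}
\frac{1}{n^2}\sum_{j, l} g_{jl}^2 \geq \frac{r^2}{2d}.
\end{equation}

Suppose that no pair is close. By (\ref{product}), $\prod_i\vert z_{ij} - z_{il}\vert^{1/d} > e^{-\eta}$ for all $j \neq l$. Since $\vert 1 - r\zeta\vert \geq \sqrt r\,\vert 1 - \zeta\vert$ when $\vert\zeta\vert = 1$, it follows that $g_{jl} \leq \eta - \frac12\log r \leq 2\eta$ for $j \neq l$. By Schur's product theorem $\sum g_{jl}^3 \geq 0$, so $\sum\vert g_{jl}\vert^3$ is at most twice the sum of the positive terms $g_{jl}^3$. Thus
$$\frac{1}{n^2}\sum_{j, l}\vert g_{jl}\vert^3 \leq \frac{2(\log d)^3}{n} + 16\eta^3 \leq 17\eta^3.$$
By H\"older's inequality the left side of (\ref{welch}) is at most $7\eta^2 = 7d^{-6/5}$, a contradiction.
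\end{proof}

\begin{cor} \label{partners}
Let $\cA$ be a $(\beta, S)$-set with $N \geq \exp(d^{4/5})$ elements, and let $W \in \OO$ be nonzero with $\nu(W) \leq S^2$. Then there is $c_0 \in \cA$ for which at least $N/(2d^2)$ elements $c \in \cA$ are close to $c_0$ and satisfy $(c - c_0) \nmid W$.
\end{cor}
\begin{proof}
By Lemma \ref{close}(b) and Tur\'an's theorem, the graph of close pairs has average degree at least $N/d^2 - 1$. Delete the edges described in Corollary \ref{graph}(b), and take a vertex of maximal degree.
\end{proof}

\begin{prop} \label{manyideals}
Suppose that $K$ satisfies \textnormal{(E)}. Let $\cA$ be a $(\beta, S)$-set, and suppose that the differences of its close pairs generate at most $X$ distinct principal ideals, where $X \geq 2$. Then
$$\log\vert\cA\vert \ll d^{4/5} + \ell^4\log X.$$
\end{prop}
\begin{proof}
Suppose that $\cA' \subseteq \cA$ has at least $\exp(d^{4/5})$ elements, all congruent to one another modulo some nonzero $w \in \OO$ with $\nu(w) \leq S$. Apply Corollary \ref{partners} to $\cA'$ with $W = 2w$. By the pigeonhole principle, we obtain $c_0 \in \cA'$ and a set $\cA'' \subseteq \cA'$ of at least $\vert\cA'\vert/(2d^2X)$ elements $c$, all close to $c_0$, for which $(c - c_0)$ is one and the same ideal $(w')$ with $w' \nmid 2w$. The elements of $\cA''$ are congruent to one another modulo $w'$, and $\nu(w') \leq S$. The integer $w'/w$ does not divide $2$, so $\nu(w') > 1.05\,\nu(w)$ by Corollary \ref{gap}.

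Starting from $\cA' = \cA$ and $w = 1$, this step can be carried out at most $21h$ times. Hence $\vert\cA\vert \leq (2d^2X)^{21h}\exp(d^{4/5})$.
\end{proof}

\section{Fields of small root discriminant} \label{small}

The goal of this section is Theorem \ref{smallthm}, which uses only (E). Until its statement, we assume that $K$ satisfies (E) and that $\delta \leq \ell^5$. Let $P(T)$ be the number of positive ideals $\mathfrak a$ of $\OO$ with $\nu(\mathfrak a) \leq T$. We put
$$L(T) = \log\max\{P(T), 1\} \quad \mbox{and} \quad q = 1.01.$$

\subsection{The choice of a norm}

\begin{lem} \label{choice}
There is a real number $T$ with $1 \leq T \leq 5\ell^5$ such that
$$L(T) \geq d^{9/10}, \qquad L(T/q) \leq 2\ell^{-20}L(T), \qquad L(e^{-\eta}T) \leq L(T) - d^{3/10}.$$
\end{lem}
\begin{proof}
Let $T_0 = 5\ell^5$. At least $2^d$ integers of $K$ have all their conjugates in $[-2\sqrt\delta, 2\sqrt\delta]$, and they form a $(1, T_0)$-set. By (\ref{plus}), the differences of its close pairs generate at most $2P(T_0)$ ideals. Proposition \ref{manyideals} shows that $L(T_0) \geq d\ell^{-5}$.

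Let $T_1$ be the first of the numbers $T_0, T_0/q, T_0/q^2, \ldots$ such that $L(T_1/q) \leq \ell^{-20}L(T_1)$. Since $L$ vanishes below $1$, it is reached after $O(\log\ell)$ steps. Hence
$$L(T_1) \geq d\exp(-O((\log\ell)^2)) \geq d^{19/20}.$$
Now decrease $T_1$ repeatedly by the factor $e^{-\eta}$. After $\lceil 1/\eta\rceil$ steps we are below $T_1/q$, so $L$ has dropped by more than $L(T_1)/2$. On the other hand, $\lceil 1/\eta\rceil d^{3/10} \leq 2d^{9/10} < L(T_1)/2$. So, at one of these steps $L$ drops by at least $d^{3/10}$. Let $T$ be the starting point of the first such step. Then $L(T) \geq L(T_1)/2$ and $L(T/q) \leq L(T_1/q)$, and the lemma follows.
\end{proof}

We fix this $T$, and put
$$L = L(T), \qquad X = 2P(T/q) + 2, \qquad Y = \exp(\ell^{-15}L).$$
Call a nonzero $w \in \OO$ {\em small} if $\nu(w^+) \leq T/q$. The small integers generate at most $X$ ideals, and so do the nonzero integers $w$ with $\nu(w^2) \leq T/q$. Lemma \ref{choice} gives $X \leq Y$, and together with Proposition \ref{manyideals} it gives the following.

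\begin{lem} \label{few}
Let $\cA$ be a $(\beta, S)$-set and let $u \in \OO$ be nonzero. If $(c - c')/u$ is a small integer for every close pair $c, c'$ in $\cA$, then $\vert\cA\vert \leq Y$. \qed
\end{lem}

\subsection{The shape of the representations}

We call an ideal {\em ordinary} if it is counted by $P(T)$ and is not of the form $(x^2)$ or $(x^2/2)$ with $x \in \OO$.

\begin{lem} \label{ordinary}
There are at least $P(T)/2$ ordinary ideals.
\end{lem}
\begin{proof}
Write each of the other ideals counted by $P(T)$ as $(x^2/a)$ with $a \in \{1, 2\}$, and sort them into four classes according to $a$ and to whether $(x)$ is positive. If the lemma fails, one class $\cC$ has at least $P(T)/8$ members. For $(x^2/a)$ and $(x'^2/a)$ in $\cC$, the fractional ideal $(xx'/a)$ is integral because its square is. It is positive by Proposition \ref{descent}(a), and so it is counted by $P(T)$.

Identify ideals with their vectors of exponents. We have shown that $\vert\cC + \cC\vert \leq P(T) \leq 8\vert\cC\vert$. If $\cC$ has affine dimension $r$, then Freiman's lemma \cite[Lemma 5.13]{tv} states that
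$$\vert\cC + \cC\vert \geq (r + 1)\vert\cC\vert - \frac{r(r + 1)}{2}.$$
The right side is at least $(r + 1)\vert\cC\vert/2$, because $r < \vert\cC\vert$. Hence $r \leq 15$. A member of $\cC$ is determined by $r$ suitably chosen exponents, each of which is at most $d\log_2 T$. So, $\vert\cC\vert \leq (1 + d\log_2 T)^{15}$, contrary to $L \geq d^{9/10}$.
\end{proof}

\begin{lem} \label{shape}
There is a set $\mathfrak B \subseteq \OO^+$ with $\vert\mathfrak B\vert \leq \exp(\ell^{-9}L)$ such that every ordinary ideal has a generator $(\beta + c^2)/2$ with $\beta \in \mathfrak B$ and $c \in \OO$.
\end{lem}
\begin{proof}
Let $\gamma \in \OO^+$ generate an ordinary ideal, and write $2\gamma = \xi_1^2 + \cdots + \xi_n^2$ with nonzero $\xi_j \in \OO$. Then $2 \leq n \leq 2T$. We show that, after a suitable reordering, there are few possibilities for $(\xi_1, \ldots, \xi_{n-1})$ up to a common unit factor. We may then take $\beta = \xi_1^2 + \cdots + \xi_{n-1}^2$, after multiplying $\gamma$ by the square of a unit.

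Suppose first that $n = 2$, and let $\nu(\xi_1) \leq \nu(\xi_2)$. Since $(\gamma)$ is ordinary, $\xi_1^2 \neq \xi_2^2$. The identity $4\gamma^2 = (\xi_1^2 - \xi_2^2)^2 + 4\xi_1^2\xi_2^2$ gives $\nu(\xi_1)^4 \leq T^2 - \frac14$. If $T \leq 2.1$, this implies $\nu(\xi_1^2) \leq T/q$. If $T > 2.1$, then $\nu(\xi_1^+) \leq \sqrt{2T} \leq T/q$. In either case there are at most $X$ possibilities for the ideal $(\xi_1)$.

For $n \geq 3$, call two nonzero integers $b, c$ {\em linked} if $\nu(b^2 + c^2) \leq 4T/3$. We claim that there are at most $2XY$ linked pairs up to a common unit factor. Indeed, if $\nu(b) \leq \nu(c)$, then $\nu(b^2) \leq 2T/3$, which leaves at most $X$ possibilities for $(b)$. For fixed $b$, the integers $c$ linked to it form a $(b^2, 4T/3)$-set. The difference $w$ of a close pair in this set satisfies $\nu(w^+) \leq \frac{2\sqrt2}{3}T < T/q$. So, the set has at most $Y$ elements by Lemma \ref{few}.

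Join two indices $j, l$ when $\xi_j$ and $\xi_l$ are linked. For any three indices, the three numbers $\nu(\xi_j^2 + \xi_l^2)$ add up to at most $4T$, so one of the three pairs is an edge. For two disjoint pairs of indices, the two numbers add up to at most $2T$, so one of the two pairs is an edge. Therefore the graph has at most two components, and they cannot both have more than one vertex. We can thus order the $\xi_j$ so that each of $\xi_2, \ldots, \xi_{n-1}$ is linked to an earlier one. This leaves at most $(2nXY)^n$ possibilities for $(\xi_1, \ldots, \xi_{n-1})$ up to a common unit factor.

Summing over $n \leq 10\ell^5$, we obtain $\log\vert\mathfrak B\vert \ll \ell^{-10}L$.
\end{proof}

\begin{lem} \label{bigset}
For some $\beta \in \OO^+$ there is a $(\beta, 2T)$-set $\cA$ with at least $P(T)/(8d)$ elements, all congruent to one another modulo $\varpi$.
\end{lem}
\begin{proof}
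We may assume that the elements of $\mathfrak B$ are distinct modulo $U^2$. For $\beta \in \mathfrak B$, let
$$\cA_\beta = \{c \in \OO : \beta + c^2 \in 2\OO \mbox{ and } \nu(\beta + c^2) \leq 2T\}.$$
By (\ref{congruence}), the elements of $\cA_\beta$ are congruent modulo $\varpi$. By Lemmas \ref{ordinary} and \ref{shape}, $\sum_\beta\vert\cA_\beta\vert \geq P(T)/2$. If $c, c' \in \cA_\beta$ are close and $w = (c - c')/\varpi$, then (\ref{plus}) gives
\begin{equation} \label{gain}
\nu(w^+) \leq \nu(c - c') \leq \frac{e^{-\eta}T}{\sqrt{\nu(\beta)}}.
\end{equation}
So, $\vert\cA_\beta\vert \leq Y$ whenever $\nu(\beta) \geq q^2$, by Lemma \ref{few}. These $\beta$ contribute at most $\vert\mathfrak B\vert Y \leq P(T)/4$ to the sum. The remaining $\beta$ are extreme by Lemma \ref{basic}(a), and there are at most $2k \leq 2d$ of them by Proposition \ref{descent}.
\end{proof}

\subsection{Counting the differences}

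\begin{thm} \label{smallthm}
If $d$ is sufficiently large and $K$ satisfies \textnormal{(E)}, then $\delta > \ell^5$.
\end{thm}
\begin{proof}
Suppose not. Take $\cA$ as in Lemma \ref{bigset}, and let $N = \vert\cA\vert$. By Corollary \ref{partners} with $W = 2\varpi$, there are $c_0 \in \cA$ and at least $N/(2d^2)$ elements $c \in \cA$, close to $c_0$, for which the integer $w = (c - c_0)/\varpi$ does not divide $2$. Sort these elements into classes according to the ideal $(w)$, and let $\cA'$ be one of the classes. For distinct $c, c' \in \cA'$, the quotient
$$v = \frac{c - c'}{\varpi w}$$
is a nonzero integer. There are two cases.

Suppose that $w$ is small. If $c$ and $c'$ are close, then (\ref{plus}) and Corollary \ref{gap} give
$$\nu(v^+) \leq \frac{\nu(c - c')}{\nu(w)} \leq \frac{T}{1.05},$$
so $v$ is small. Hence $\vert\cA'\vert \leq Y$ by Lemma \ref{few}. There are at most $X$ classes of this kind, and together they contain at most $XY \leq N/(4d^2)$ elements.

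Suppose that $w$ is not small. Then $T/q < \nu(w^+) \leq \nu(\varpi w) \leq T$. By Lemma \ref{close}(a), any $1000$ elements of $\cA'$ include a pair with $\nu(c - c') \leq qT$. For this pair $\nu(v) < q^2 < 1.05$, so $v$ divides $2$ by Corollary \ref{gap}. Corollary \ref{graph}(a), with $W = 2\varpi w$, shows that $\vert\cA'\vert \leq \exp(\ell^{10})$. By (\ref{gain}), there are at most $2P(e^{-\eta}T)$ classes of this kind.

Combining the two cases with Lemma \ref{choice}, we obtain
$$\frac{P(T)}{32d^3} \leq \frac{N}{4d^2} \leq 2\exp(\ell^{10})\,P(e^{-\eta}T) \leq 2\exp(\ell^{10} - d^{3/10})\,P(T),$$
which is false for large $d$.
\end{proof}

\section{Short vectors and finiteness} \label{short}

\subsection{The case $k = 1$}

In this subsection we assume that $K$ satisfies (S) and that $k = 1$. Then no unit has the form $x^2/2$. By Proposition \ref{descent}, $U^+ = U^2$, every nonzero principal ideal is positive, and every extreme integer is a unit. For $y \in \R_{>0}^d$ and $x \in K$, let
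$$\langle y, x\rangle = \sum_{i=1}^d y_i\sigma_i(x) \quad \mbox{and} \quad m(y) = \min_{\gamma \in \OO^+}\langle y, \gamma\rangle.$$
Thus $m$ is the support function of the convex hull of $\OO^+$, whose boundary is the sail studied in \cite{km}. For $\gamma \in \OO^+$, we write $y\gamma$ for the vector $(y_i\sigma_i(\gamma))$. The function $m$ is monotone and homogeneous of degree $1$, hence continuous, and $m(yu) = m(y)$ for $u \in U^+$. If $\gamma \in \OO^+$ and $\langle y, \gamma\rangle < 2m(y)$, then $\gamma$ is indecomposable.

\begin{lem} \label{units}
Let $y \in \R_{>0}^d$.
\begin{enumerate}
\item[(a)] If $\gamma \in \OO^+$ is not a unit, then $\langle y, \gamma\rangle \geq \frac32m(y)$.
\item[(b)] If $w \in \OO$ is neither zero nor a unit, then $\langle y, w^2\rangle \geq \frac94m(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), we may assume by continuity that $\langle y, \cdot\rangle$ is injective on $\OO$. Let $\gamma \in \OO^+$ be the nonunit for which $\langle y, \gamma\rangle$ is least, and suppose that $\langle y, \gamma\rangle < \frac32m(y)$. Since $\gamma$ is not extreme, $2\gamma = \beta + \beta'$ with distinct $\beta, \beta' \in \OO^+$, and we may assume that $\langle y, \beta\rangle < \langle y, \gamma\rangle$. Then $\beta$ is a unit, so $\beta = b^2$ for some $b \in \OO$. Now $\beta' \equiv b^2$ mod $2$, so $\beta'$ is a sum of squares by (S). As $\langle y, \beta'\rangle < 2m(y)$, it is a single square $c^2$. Choose the sign of $c$ so that $\langle y, bc\rangle > 0$, and consider
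$$\gamma - bc = (b - c)^2/2.$$
If $b \neq c$, this is a nonunit in $\OO^+$, and it contradicts the choice of $\gamma$. If $b = c$, then $\gamma = \beta$ is a unit, which is again a contradiction.

For (b), write $w = u\gamma$ with $u \in U$ and $\gamma \in \OO^+$, and let $y' = yu^2$. No multiple of $\gamma$ is a unit, so $m(y'\gamma) \geq \frac32m(y') = \frac32m(y)$ by (a). Applying (a) once more, we obtain $\langle y, w^2\rangle = \langle y'\gamma, \gamma\rangle \geq \frac32m(y'\gamma) \geq \frac94m(y)$.
\end{proof}

\begin{prop} \label{kone}
If $K$ satisfies \textnormal{(S)} and $k = 1$, then $d$ is bounded by an absolute constant.
\end{prop}
\begin{proof}
Suppose that $d$ is large. By the unit theorem, $m$ attains a maximum $M$ on the hypersurface $y_1\cdots y_d = 1$; let $y$ be a point where it does. By Minkowski's theorem there is a nonzero $x \in \OO$ with $y_i\sigma_i(x)^2 \leq \delta$ for all $i$, so $M \leq d\delta$. Let
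$$\cV = \{x \in U : \langle y, x^2\rangle \leq 1.01M\}, \qquad H = \log(2d\delta), \qquad s = \left\lfloor\frac{d}{300H}\right\rfloor.$$
By Proposition \ref{weak}, $H \ll \ell^3$.

We first show that $\vert\cV\vert \geq 2^s$. For $x \in \cV$, the numbers $y_i\sigma_i(x)^2$ are at most $e^H$ and their product is $1$. Hence the set $Z(x) = \{i : y_i\sigma_i(x)^2 \leq e^{-H}\}$ has at most $d/2$ elements. Given a set $I$ of $s$ indices, let $y'$ be obtained from $y$ by multiplying the coordinates in $I$ by $e^{2H}$. By the maximality of $M$,
$$m(y') \leq e^{2Hs/d}M \leq 1.01M.$$
By Lemma \ref{units}(a), the minimum $m(y')$ is attained at a unit, which is $x^2$ for some $x \in U$. Then $x \in \cV$ and $I \subseteq Z(x)$. It follows that $\vert\cV\vert \geq \binom{d}{s}\big/\binom{\lfloor d/2\rfloor}{s} \geq 2^s$.

Next, among any twelve elements $x_1, \ldots, x_{12}$ of $\cV$ there are two with $\langle y, x_jx_l\rangle \geq -0.1M$. For, otherwise
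$$0 \leq \langle y, (x_1 + \cdots + x_{12})^2\rangle \leq 12.12M - 13.2M.$$
For these two, $\langle y, (x_j - x_l)^2\rangle \leq 2.22M$, and so $x_j - x_l$ is a unit by Lemma \ref{units}(b).

Finally, fix $x_0 \in \cV$. For $x \in \cV$ we have $\nu(x_0^2 + x^2) \leq \langle y, x_0^2 + x^2\rangle/d \leq 3\delta$, and $3\delta \leq e^h$ by Proposition \ref{weak}. Thus $\cV$ is an $(x_0^2, 3\delta)$-set. Corollary \ref{graph}(a), with $W = 1$, gives $2^s \leq \exp(\ell^{10})$. This is impossible for large $d$, since $s \gg d/\ell^3$.
\end{proof}

\subsection{Main Theorem}

\begin{thm} \label{main}
There is an effectively computable constant $d_0$ such that every totally real number field of degree greater than $d_0$ contains a totally positive integer which is a square modulo $2$ but is not a sum of integral squares. The local-global principle for sums of integral squares holds in only finitely many totally real number fields.
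\end{thm}
\begin{proof}
Suppose that $K$ satisfies (S) and that $d$ is large. By Proposition \ref{kone}, $k \geq 2$. Then $\delta \ll \ell^4$ by Proposition \ref{strong}, whereas $\delta > \ell^5$ by Theorem \ref{smallthm}. So, $d$ is bounded, and all the constants involved are computable.

Proposition \ref{weak}, which holds in every degree, now bounds the discriminant of any field satisfying (S). By Hermite's theorem, there are only finitely many such fields.
\end{proof}

\begin{rmk}
Kala and Yatsyna \cite{ky3} also suggest that their list of eight fields satisfying (E) is complete. Proposition \ref{weak} and Theorem \ref{smallthm} show that a field of large degree satisfying (E) would have $\ell^5 < \delta \leq \exp(O(\ell^3))$. We have not excluded this range under (E) alone; the full strength of (S) is used in Proposition \ref{strong} and Lemma \ref{units}.
\end{rmk}

\begin{thebibliography}{99}

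\bibitem{ba} W. Banaszczyk, {\em Inequalities for convex bodies and polar reciprocal lattices in $\R^n$}, Discrete Comput. Geom. {\bf 13} (1995), 217--231.

\bibitem{kkoy} V. Kala, S.D. Kominers, M. Oller and P. Yatsyna, {\em Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem{kkk} V. Kala, K. Kramer and J. Kr\'asensk\'y, {\em Kitaoka's Conjecture and sums of squares}, arXiv:2510.19545.

\bibitem{km} V. Kala and S.H. Man, {\em Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem{ky1} V. Kala and P. Yatsyna, {\em Sums of squares in $S$-integers}, New York J. Math. {\bf 26} (2020), 1145--1154.

\bibitem{ky2} V. Kala and P. Yatsyna, {\em On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. {\bf 55} (2023), 854--864.

\bibitem{ky3} V. Kala and P. Yatsyna, {\em Even better sums of squares over quintic and cyclotomic fields}, arXiv:2402.03850.

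\bibitem{le} H.W. Lenstra, Jr., {\em Euclidean number fields of large degree}, Invent. Math. {\bf 38} (1977), 237--254.

\bibitem{ma} H. Maass, {\em \"Uber die Darstellung total positiver Zahlen des K\"orpers $R(\sqrt5)$ als Summe von drei Quadraten}, Abh. Math. Sem. Univ. Hamburg {\bf 14} (1941), 185--191.

\bibitem{rs} O. Regev and N. Stephens-Davidowitz, {\em A reverse Minkowski theorem}, Ann. of Math. (2) {\bf 199} (2024), 1--49.

\bibitem{sc1} R. Scharlau, {\em Darstellbarkeit von ganzen Zahlen durch Quadratsummen in einigen total-reellen Zahlk\"orpern}, Math. Ann. {\bf 249} (1980), 49--54.

\bibitem{sc2} R. Scharlau, {\em Zur Darstellbarkeit von totalreellen ganzen algebraischen Zahlen durch Summen von Quadraten}, Dissertation, Universit\"at Bielefeld, 1979.

\bibitem{sw} U. Shapira and B. Weiss, {\em Stable lattices and the diagonal group}, J. Eur. Math. Soc. {\bf 18} (2016), 1753--1767.

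\bibitem{si} C.L. Siegel, {\em Sums of $m$th powers of algebraic integers}, Ann. of Math. (2) {\bf 46} (1945), 313--339.

\bibitem{tv} T. Tao and V. Vu, {\em Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{we} L.R. Welch, {\em Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory {\bf 20} (1974), 397--399.

\end{thebibliography}

\end{document}
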